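\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pru}{\noindent\textbf{Proof. }}
\newcommand{\fin}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{Invariant continua of fibered holomorphic maps\\ by the length--area method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Ponce, extending one of P\'erez-Marco, says that an indifferent
invariant curve of a fibered holomorphic map lies in a completely invariant
continuum which reaches the boundary of a prescribed neighborhood. We prove it by
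a length--area estimate along the rays of a single fiber. The map is never
perturbed, and P\'erez-Marco's existence theorem is obtained as a special case.
\end{abstract}

\section{Introduction}
Fix $\alpha\in\Td$ such that $k\cdot\alpha\notin\Z$ for every
$k\in\Z^d\setminus\{0\}$. Following M.~Ponce \cite{Po07}, a \emph{fibered
holomorphic dynamics}, or \emph{fhd}, is a continuous injective map
\begin{equation*}
F(\theta,z)=\big(\theta+\alpha,f_\theta(z)\big)
\end{equation*}
from an open subset of $\Td\times\C$ to $\Td\times\C$, with every $f_\theta$
holomorphic. An \emph{invariant curve} is a continuous function $u:\Td\to\C$ with
$f_\theta(u(\theta))=u(\theta+\alpha)$ for all $\theta$. The main theorem of
\cite{Po07} attaches a nontrivial completely invariant continuum to each
indifferent invariant curve. These continua are used in \cite{Po09}, and the
construction is adapted to fibered isometries in \cite{CNP}.

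Near a fixed point in the plane, continua invariant in one direction of time go
back to G.~D.~Birkhoff \cite{Bi}. Invariance in both directions, for an
indifferent fixed point of a holomorphic map, is due to R.~P\'erez-Marco
\cite{PM}. The proofs of his theorem known to us treat a dense class of maps and
then pass to a Hausdorff limit. One may use parabolic maps, and show that their
petals reach the boundary by uniformization \cite{PM} or, as T.~Firsova,
M.~Lyubich, R.~Radu and R.~Tanase do, by Brouwer's translation theorem
\cite{FLRT}. One may also use Diophantine multipliers, together with Siegel's
theorem and the Herman--Yoccoz linearization of circle diffeomorphisms; this is
the version followed in \cite{Po07}. For the fibered theorem, Ponce adds a second
approximation. He replaces $\alpha$ by rational vectors, modifies the linear part
so as to solve a cohomological equation, applies the non fibered result along a
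periodic orbit of the base, and takes another limit. The shortest earlier proof
that we know of is this reduction followed by one of the arguments above.

We dispense with both approximations, and with petals, linearization and
uniformization. Consider, in one fiber, the points whose orbit stays in the given
neighborhood from time $-n$ to time $n$. Since the curve is indifferent, they
include a disc of radius $e^{-o(n)}$ around the curve. If the theorem failed, a
comparison of length and area would force this radius to decay exponentially.

The ingredients are classical. The candidate for the continuum is the component of
the non-escaping set, as in P\'erez-Marco's description of hedgehogs (see
\cite[\S2]{LRT}). The length--area method, including the summation over nested
rings, is that of Gr\"otzsch, Ahlfors and Beurling (see \cite[Chapter 4]{Ah}). In
holomorphic dynamics it is familiar from the shrinking of puzzle pieces \cite{BH}
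and from the Pommerenke--Levin--Yoccoz inequality (see \cite{Hu}). We are not
aware of an earlier use of it to prove the existence of these continua.

\section{Definitions}
The fiber of a set $A\subset\Td\times\C$ is $A_\theta=\{z:(\theta,z)\in A\}$. A
\emph{continuum} is a nonempty compact connected set, and a compact set
$L\subset\C$ is \emph{full} if $\C\setminus L$ is connected. Let $u$ be an
invariant curve of a \emph{fhd} $F$.

\begin{defi}
The \emph{multiplier} $\kappa(u)>0$ is given by
\begin{equation*}
\log\kappa(u)=\int_{\Td}\log\big|f_\theta'\big(u(\theta)\big)\big|\,d\theta ,
\end{equation*}
and $u$ is \emph{indifferent} when $\kappa(u)=1$.
\end{defi}

\begin{defi}
An open neighborhood $\U$ of the graph of $u$ is \emph{admissible} if
\begin{itemize}
\item[$a)$] each $\U_\theta$ is a Jordan domain, and
$\theta\mapsto\overline{\U_\theta}$ is continuous for the Hausdorff distance;
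\item[$b)$] $F$ and $F^{-1}$ are defined on a neighborhood of $\overline{\U}$,
where they are injective fhd's over $\alpha$ and $-\alpha$ respectively.
\end{itemize}
\end{defi}

These are the hypotheses made in \cite{Po07}. By $a)$, the set $\overline{\U}$ is
compact, its fibers are the full sets $\overline{\U_\theta}$, and the fibers of
$\partial\U$ are the curves $\partial\U_\theta$. In $b)$ it is enough that the two
maps be inverse to each other near the graph of $u$. Indeed, let
$C\subset\overline{\U}$ be a connected subset of one fiber which meets the graph.
The identity theorem then gives
\begin{equation}\label{inverse}
F^{\mp1}\circ F^{\pm1}=\mathrm{id}\ \text{ on }C
\qquad\text{whenever}\qquad F^{\pm1}(C)\subset\overline{\U}.
\end{equation}
Negative powers of $F$ stand for iterates of $F^{-1}$.

\begin{defi}
For $\U$ admissible and $n\geq0$, consider the compact set
\begin{equation*}
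\Lambda^n=\big\{p\in\overline{\U}\ :\ F^j(p)\in\overline{\U}
\ \text{ for all }\ |j|\leq n\big\}.
\end{equation*}
Let $K^n$ be the set whose fiber $K^n_\theta$ is the connected component of
$u(\theta)$ in $\Lambda^n_\theta$. Thus $K^{n+1}\subset K^n$, and we put
$K=\bigcap_{n\geq0}K^n$.
\end{defi}

\section{Statement of the results}
Throughout, $F$ is a \emph{fhd}, $u$ is an invariant curve and $\U$ is an
admissible neighborhood. The two propositions below hold for any value of the
multiplier. The first one collects the topological properties of our sets.

\begin{prop}\label{prop1}
The sets $K^n$ are compact, and
\begin{equation}\label{shift}
F^j(K^n)\subset K^{n-|j|}\qquad\text{for }|j|\leq n .
\end{equation}
The set $K$ is a continuum containing the graph of $u$, its fibers are full
continua, and $F(K)=F^{-1}(K)=K$.
\end{prop}

The second one bounds the gap between $K^N$ and the boundary of $\U$.

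\begin{prop}\label{prop2}
Let $R=\max\{|z-u(\theta)|:(\theta,z)\in\overline{\U}\}$. For every $N\geq1$,
\begin{equation*}
\inf_{\theta\in\Td}\mathrm{dist}\big(K^N_\theta,\partial\U_\theta\big)
\leq NR\sqrt{|\log\kappa(u)|}.
\end{equation*}
\end{prop}

For an indifferent curve the right-hand side vanishes, and we obtain
\cite[Theorem 3.3]{Po07}.

\begin{theo}[Ponce]\label{teo1}
If $u$ is indifferent, then $K\subset\overline{\U}$ is a compact connected set
with the following properties:
\begin{itemize}
\item[$i)$] every fiber $K_\theta$ is compact, connected and full;
\item[$ii)$] $K$ contains the graph of $u$;
\item[$iii)$] $F(K)=F^{-1}(K)=K$;
\item[$iv)$] $K$ meets $\partial\U$.
\end{itemize}
\end{theo}

\section{Proofs}
Translating each fiber by $-u(\theta)$ affects none of the statements, so we take
$u\equiv0$. For $j\in\Z$ we write $F^j(\theta,z)=(\theta+j\alpha,f^j_\theta(z))$.
When $|j|\leq n$, the map $f^j_\theta$ is holomorphic and injective on a
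neighborhood of $\Lambda^n_\theta$, being a composition of such maps.

Besides elementary analysis we use two textbook facts.
\begin{itemize}
\item In a compact metric space, a decreasing intersection of continua is a
continuum, and every sequence of continua has a subsequence converging to a
continuum in the Hausdorff distance \cite[Chapters I and IV]{Na}.
\item Weyl's equidistribution theorem: for every continuous $\varphi:\Td\to\R$ and
every $\theta$, the averages $\frac1j\sum_{i=0}^{j-1}\varphi(\theta+i\alpha)$ tend
to $\int_{\Td}\varphi$ \cite[\S4.2]{KH}.
\end{itemize}

\subsection{Proof of proposition \ref{prop1}}
\paragraph{Compactness and connectedness.}
Let $(\theta_i,z_i)\in K^n$ tend to $(\theta,z)$. A subsequence of the continua
$\{\theta_i\}\times K^n_{\theta_i}$ converges to a continuum in
$\{\theta\}\times\Lambda^n_\theta$, which contains $(\theta,0)$ and $(\theta,z)$.
Hence $z\in K^n_\theta$. So every $K^n$ is compact, and so is $K$. Each fiber
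$K_\theta=\bigcap_nK^n_\theta$ is a continuum containing $0$. Since
$\Td\times\{0\}$ is connected, $K$ is connected.

\paragraph{Invariance.}
Let $C=\{\theta\}\times K^{n+1}_\theta$. By (\ref{inverse}), the set $F^{\pm1}(C)$
lies in $\Lambda^n$. It is a connected subset of one fiber and meets the zero
section, so it lies in $K^n$. Iterating gives (\ref{shift}). Moreover
$F^{\pm1}(K)\subset K$, and (\ref{inverse}) turns these two inclusions into
equalities.

\paragraph{Fullness.}
Suppose that $B$ is a bounded component of $\C\setminus K_\theta$, so that
$\partial B\subset K_\theta$. If $g$ is holomorphic and injective near
$\overline B$ and sends $\partial B$ into a full compact set $L$, then
$g(\overline B)\subset L$. Indeed, $g(B)\setminus L=g(\overline B)\setminus L$ is
a bounded, open and relatively closed subset of the unbounded connected set
$\C\setminus L$, so it is empty.

Apply this to $g=f^j_\theta$ and $L=\overline{\U_{\theta+j\alpha}}$ for
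$j=0,\pm1,\pm2,\dots$ in turn; the previous steps ensure each time that $g$ is
defined near $\overline B$. We find that the connected set
$K_\theta\cup\overline B$ lies in every $\Lambda^n_\theta$, hence in every
$K^n_\theta$. Thus $B\subset K_\theta$, which is absurd.\fin

\subsection{Proof of proposition \ref{prop2}}
Fix a point $\theta\in\Td$ and a number $\eps>|\log\kappa(u)|$, and abbreviate
$f^j=f^j_\theta$. The multiplier enters only through the following lemma.

\begin{lema}\label{disc}
There is $c>0$ such that $\Lambda^n_\theta$ contains the disc
$\{|z|\leq ce^{-\eps n}\}$ for every $n\geq0$.
\end{lema}
\Pru For $s>0$ so small that $\Td\times\{|z|\leq s\}\subset\U$, consider the
positive continuous function $a_s(\omega)=s^{-1}\max_{|z|=s}|f_\omega(z)|$ on
$\Td$. By the maximum principle, $|f_\omega(z)|\leq a_s(\omega)|z|$ for
$|z|\leq s$, and $a_s(\omega)$ decreases to $|f'_\omega(0)|$ as $s$ decreases to
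$0$. By monotone convergence we can fix $s$ with $\int_{\Td}\log a_s<\eps$. Weyl's
theorem then provides $M\geq1$ such that
\begin{equation*}
P_j:=\prod_{i=0}^{j-1}a_s(\theta+i\alpha)\leq Me^{\eps j}
\qquad\text{for all }j\geq0 .
\end{equation*}
If $|z|\leq sM^{-1}e^{-\eps n}$, induction on $j$ gives
$|f^j(z)|\leq P_j|z|\leq s$ for $0\leq j\leq n$. The same argument applies to
$F^{-1}$, whose multiplier is $1/\kappa(u)$ by the chain rule. Take for $c$ the
smaller of the two constants $sM^{-1}$ so obtained.\fin

Now fix $N\geq1$ and let $\delta$ be the infimum in proposition \ref{prop2}. We
may assume $\delta>0$, so that $K^N\cap\partial\U=\emptyset$. For $n\geq0$ and
$t\in[0,2\pi)$, we follow the ray of angle $t$ for as long as it stays in
$\Lambda^n_\theta$:
\begin{equation*}
r_n(t)=\max\big\{r\geq0\ :\ [0,re^{it}]\subset\Lambda^n_\theta\big\},
\qquad z_n(t)=r_n(t)e^{it}.
\end{equation*}
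As $\Lambda^n_\theta$ is compact, the maximum exists and $r_n$ is upper
semicontinuous, hence measurable. The segment $[0,z_n(t)]$ is connected, so it
lies in $K^n_\theta$. We have $r_{n+1}\leq r_n$, and by lemma \ref{disc}
\begin{equation}\label{radii}
ce^{-\eps n}\leq r_n(t)\leq R .
\end{equation}
For $n\geq N$ we define a ring $E_n\subset K^n_\theta$ and a function $\sigma_n$
on it by
\begin{equation*}
E_n=\big\{re^{it}\ :\ r_{n+N}(t)<r\leq r_n(t)\big\},\qquad
\sigma_n=\max_{n-N<|j|\leq n}\big|(f^j)'\big| .
\end{equation*}
Note that the maximum involves only $2N$ iterates, however large $n$ is.

\paragraph{Length.}
Fix $t$. There is an index $|j|\leq n$ for which
\begin{equation*}
F^j\big(\theta,z_n(t)\big)\in\partial\U .
\end{equation*}
Otherwise all these points would be in the open set $\U$, a neighborhood of
$z_n(t)$ would lie in $\Lambda^n_\theta$, and $r_n(t)$ would not be maximal. This
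boundary point belongs to $K^{n-|j|}$ by (\ref{shift}), but not to $K^N$.
Therefore $n-N<|j|\leq n$. On the other hand, (\ref{shift}) also gives
\begin{equation*}
F^j\big(\theta,z_{n+N}(t)\big)\in K^{n+N-|j|}\subset K^N .
\end{equation*}
So $f^j$ maps the segment $[z_{n+N}(t),z_n(t)]$ to an arc joining
$K^N_{\theta+j\alpha}$ to $\partial\U_{\theta+j\alpha}$. Such an arc has length at
least $\delta$, whence
\begin{equation}\label{length}
\int_{r_{n+N}(t)}^{r_n(t)}\sigma_n(re^{it})\,dr\geq\delta
\qquad\text{for every }t .
\end{equation}

\paragraph{Area.}
For $|j|\leq n$, the map $f^j$ sends $E_n$ injectively into $\{|z|\leq R\}$.
Writing $dA$ for Lebesgue measure, we get
\begin{equation}\label{area}
\int_{E_n}\sigma_n^2\,dA\leq\sum_{n-N<|j|\leq n}\mathrm{area}\big(f^j(E_n)\big)
\leq2\pi NR^2 .
\end{equation}

\paragraph{Comparison.}
Integrate (\ref{length}) with respect to $t$, and apply the Cauchy--Schwarz
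inequality and (\ref{area}):
\begin{equation*}
(2\pi\delta)^2\leq\Big(\int_{E_n}\frac{\sigma_n}{|z|}\,dA\Big)^2
\leq2\pi NR^2\int_{E_n}\frac{dA}{|z|^2}.
\end{equation*}
The rings $E_N,E_{2N},\dots,E_{mN}$ are pairwise disjoint, and by (\ref{radii})
they lie in the annulus $\{ce^{-\eps(m+1)N}\leq|z|\leq R\}$. The integral of
$|z|^{-2}$ over this annulus is $2\pi\big(\eps(m+1)N+\log(R/c)\big)$. Adding the
$m$ inequalities and dividing by $4\pi^2$, we obtain
\begin{equation*}
m\,\delta^2\leq NR^2\Big(\eps(m+1)N+\log\frac Rc\Big).
\end{equation*}
Letting $m\to\infty$ gives $\delta^2\leq N^2R^2\eps$. As $\eps>|\log\kappa(u)|$
was arbitrary, the proposition follows.\fin

\subsection{Proof of theorem \ref{teo1}}
Proposition \ref{prop1} gives everything except $iv)$. Since $\kappa(u)=1$,
proposition \ref{prop2} shows that the compact sets $K^N$ and $\partial\U$ are at
distance zero, so they meet. The sets $K^N\cap\partial\U$, $N\geq1$, are therefore
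nonempty, compact and decreasing. Their intersection $K\cap\partial\U$ is
nonempty.\fin

The non fibered theorem has not been used, and we can now deduce it.

\begin{coro}[P\'erez-Marco \cite{PM}]
Let $f(z)=\lambda z+O(z^2)$ with $|\lambda|=1$, and let $U\ni0$ be a Jordan domain
such that $f$ and $f^{-1}$ are defined and univalent near $\overline U$. Then
$\overline U$ contains a full continuum $L$ with $0\in L$, $f(L)=f^{-1}(L)=L$ and
$L\cap\partial U\neq\emptyset$.
\end{coro}
\Pru Apply theorem \ref{teo1} with $f_\theta=f$, $u\equiv0$ and $\U=\Td\times U$.
By its definition, $K_\theta$ does not depend on $\theta$. Take $L=K_\theta$.\fin

\begin{rema}
The fact that the base map is a rotation was used only in lemma \ref{disc}, and
only along one orbit. Theorem \ref{teo1} thus holds, with the same proof, over any
homeomorphism $T$ of a compact connected metric space, provided that
$\int\log|f'_\theta(u(\theta))|\,d\mu(\theta)=0$ for some ergodic $T$-invariant
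probability measure $\mu$. It suffices to take for $\theta$ a point whose forward
and backward orbits are both equidistributed for $\mu$. Such points exist by
Birkhoff's ergodic theorem.
\end{rema}

\end{document}
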